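\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}

\title{\bfseries A short proof of the spectral criterion for amenability
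for graph extensions of Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a topologically transitive graph extension with uniform loops of a Gibbs-Markov map with full branches, Jaerisch, Rocha and Stadlbauer proved that the graph is amenable if and only if the transfer operator has spectral radius one. We give a short and elementary proof, which combines the doubling property of non-amenable graphs with the formula for the variance of a random variable. It needs neither transitivity nor loops, uses bounded distortion in place of H\"older continuity, and bounds the spectral radius explicitly. The same argument gives their criterion for maps with big images and preimages, without inducing.
\end{abstract}

\section{Introduction and statement of results}

Amenability of a countable group can be read off both from its geometry and from its random walks. F{\o}lner (\cite{Folner}) characterised it by the existence of almost invariant finite sets, and Kesten and Day (\cite{Kesten,Day}) by the spectral radius of a Markov operator. A version for graphs is due to Gerl (\cite{Gerl}). Stadlbauer and Jaerisch (\cite{Stadlbauer,Jaerisch15}) extended the spectral criterion to walks on groups whose increments are generated by a Gibbs-Markov map, and Jaerisch, Rocha and Stadlbauer (\cite{JRS}) carried this over to weighted graphs. The purpose of this note is to prove the main theorem of \cite{JRS} by a direct argument.

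The setting is as follows. Let $\theta:X\to X$ be the full shift over a finite or countable alphabet $\cA$, with an invariant probability measure $\mu$. Each letter $a$ acts on the vertices of a graph $\G=(\V,\E)$ by a bijection $\kappa_a$ which moves them along edges. This defines the skew product
\[
T:X\times\V\to X\times\V,\qquad (x,v)\mapsto(\theta x,\kappa_{x_1}(v)).
\]
Give an edge $(u,v)$ the weight $\mu(\{x:\kappa_{x_1}(u)=v\})$. The graph is called \emph{$\mu$-amenable} if, for each $\epsilon>0$, the graph formed by the edges of weight greater than $\epsilon$ has finite vertex sets with arbitrarily small relative boundary. We write $\hT$ for the transfer operator of $T$ with respect to the product $m$ of $\mu$ and counting measure. The only regularity we ask of $\mu$ is bounded distortion (Definition \ref{def:distortion}), which holds for every Gibbs-Markov map.

\medskip
\noindent\textbf{Theorem A} (cf. Theorem \ref{theo:main})\textbf{.}
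{\itshape If $\theta$ has full branches and bounded distortion, then the following are equivalent.
\begin{enumerate}
\item $\G$ is $\mu$-amenable.
\item On the space of functions with $\sum_{v}\|f(\cdot,v)\|_\infty^2<\infty$, the operator $\hT$ has spectral radius one.
\item The infimum of $\int|\hT\1_{X\times A}-\1_{X\times A}|\,dm\,/\,\#A$ over the finite, non-empty sets $A\subset\V$ is zero.
\end{enumerate}}

In \cite[Theorems A and 3.4]{JRS}, this is proved for Gibbs-Markov maps under two further hypotheses: $T$ is topologically transitive, and some power of $T$ has \emph{uniform loops}, meaning that every vertex is fixed by a word from a given finite list. Theorem \ref{theo:main} includes the fourth equivalent condition of \cite[Theorem 3.4]{JRS}, and so contains that result in full.

The substance of the theorem is that (ii) implies (i). The proof in \cite{JRS} follows \cite{Stadlbauer}, which in turn builds on Day's use of uniform convexity. There, the loops produce a small loss of norm for a sum of translates. This loss is protected against distortion by H\"older continuity and is accumulated by a combinatorial expansion of $\hT^n$. A F{\o}lner set is then extracted from an almost eigenfunction, and a further argument passes from a power of $T$ back to $T$. Related criteria in terms of unitary representations were obtained for finite alphabets by Dougall (\cite{Dougall19}) and, using ultralimits of Banach spaces, by Coulon, Dal'Bo and Sambusetti (\cite{CDS}). Dougall (\cite{Dougall21}) uses twisted measures to treat the pressure of group extensions over strongly positively recurrent shifts, a class of base maps which we do not consider.

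Our approach is to amplify non-amenability until it outweighs the distortion. If $\G$ is not $\mu$-amenable, there is a finite set of words of the same length $k$ such that the \emph{maximum} of the corresponding translates of any non-negative $\xi\in\ell^2(\V)$ has a much larger norm than $\xi$. In contrast, $\hT^k$ takes an \emph{average} of translates, which does not increase the norm. So the terms of the average have a large variance, and the integral of this variance is exactly the loss of squared $L^2$-norm under $\hT^k$.

The ingredients are classical. The amplification is a form of Gromov's doubling condition (see \cite{CGH}), and the passage between sets and functions through level sets is as in \cite{Namioka}. The variance formula expresses the orthogonality behind Gordin's martingale method (\cite{Gordin}). For locally constant potentials, the action of $\hT$ on $L^2$ was studied by Jaerisch (\cite{Jaerisch14}). Our comparison of norms is modelled on \cite[Lemma 3.2]{Jaerisch15}, and the easy implications are proved essentially as in \cite{JRS}. What appears to be new is the combination of doubling and variance in Step 2 of the proof of Theorem \ref{theo:main}. No result from these papers is used in the proofs.

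In \cite[Corollary 4.6]{JRS}, the criterion is extended to maps with big images and preimages by means of an inducing scheme. Our argument applies to these maps directly.

\medskip
\noindent\textbf{Theorem B} (cf. Theorem \ref{theo:bip})\textbf{.}
{\itshape The equivalences of Theorem A remain true if $\theta$ has bounded distortion and big images and preimages, provided that $T$ has finite loops.}

\section{Markov maps, their extensions and amenable graphs}\label{sec:setting}

As in \cite{JRS}, we identify a Markov map with its symbolic model. So $X\subset\cA^{\N}$ is a topological Markov chain over a finite or countable alphabet $\cA$, and $\theta$ is the shift. We denote by $\cW^n$ the set of admissible words of length $n$, and by $[w]$ the set of sequences beginning with $w$. The map has \emph{full branches} if $X=\cA^\N$.

Throughout, $\mu$ is a $\theta$-invariant probability measure which is positive on admissible cylinders and for which the inverse branches $\tau_w:\theta^n[w]\to[w]$, $x\mapsto wx$, are non-singular. For $w\in\cW^n$, put $\varphi_w:=d\mu\circ\tau_w/d\mu$ on $\theta^n[w]$ and $\varphi_w:=0$ elsewhere. Relations between functions are understood to hold almost everywhere. By the definition of $\varphi_w$ and the invariance of $\mu$,
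\begin{equation}\label{eq:weights}
\int\varphi_w\,d\mu=\mu([w]),\qquad \sum_{w\in\cW^n}\varphi_w=1 .
\end{equation}

\begin{defn}\label{def:distortion}
For $w\in\cW^n$, let $c_w$ be the essential infimum of $\varphi_w$ on $\theta^n[w]$. We say that $\theta$ has bounded distortion if there is $D\geq1$ with $\varphi_w\leq Dc_w$ for all admissible words $w$.
\end{defn}

In this case, \eqref{eq:weights} gives
\begin{equation}\label{eq:cw}
c_w>0\qquad\text{and}\qquad \varphi_w\leq D\,\mu([w])/\mu(\theta^n[w]).
\end{equation}
The Gibbs-Markov property requires that the functions $\log\varphi_w$ have a common Lipschitz constant $C$ with respect to a symbolic metric of diameter at most one. It therefore implies bounded distortion with $D=e^C$.

\subsection{Graph extensions and their transfer operators}

Let $\G=(\V,\E)$ be a directed graph with finitely or countably many vertices.

\begin{defn}
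Let $\kappa_a:\V\to\V$, $a\in\cA$, be bijections with $(v,\kappa_a v)\in\E$ for all $a$ and $v$. The associated graph extension is the map $T(x,v):=(\theta x,\kappa_{x_1}v)$ on $X\times\V$.
\end{defn}

For any word $w=w_1\ldots w_n$, admissible or not, set $\kappa_w:=\kappa_{w_n}\circ\cdots\circ\kappa_{w_1}$. Let $m$ be the product of $\mu$ and counting measure on $\V$. The iterates of the transfer operator are
\begin{equation}\label{eq:transfer}
\hT^nf(x,v)=\sum_{w\in\cW^n}\varphi_w(x)\,f(wx,\kappa_w^{-1}v),
\end{equation}
and a change of variables shows that $\int\hT^nf\,dm=\int f\,dm$ for $f\geq0$. We write $\|\cdot\|_2$ for the norm of $L^2(m)$ and regard $\ell^2(\V)$ as the subspace of functions which do not depend on $x$. In particular, $\1_A$ stands for $\1_{X\times A}$. Following \cite{Stadlbauer}, define
\[
\nn{f}_p:=\Big(\sum_{v\in\V}\|f(\cdot,v)\|_{L^p(\mu)}^2\Big)^{1/2}\quad(p=1,\infty),
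\]
and let $\cH_\infty$ be the Banach space of all $f:X\times\V\to\R$ with $\nn{f}_\infty<\infty$. The operator norm $\|\hT^n\|$ and the spectral radius $\rho(\hT)=\lim_n\|\hT^n\|^{1/n}$ always refer to $\cH_\infty$.

\subsection{Amenability and the isoperimetric constant}

The weight of an edge $(u,v)$ is $p(u,v):=\sum_{a:\,\kappa_au=v}\mu([a])$. For $A\subset\V$ and $\epsilon>0$, let $\partial^\epsilon A$ be the set of those $u\in A$ from which an edge of weight greater than $\epsilon$ leads out of $A$. Below, $\inf_A$ is taken over the finite, non-empty subsets of $\V$.

\begin{defn}
The graph $\G$ is $\mu$-amenable if $\inf_A\#\partial^\epsilon A/\#A=0$ for every $\epsilon>0$.
\end{defn}

The definition in \cite{JRS} asks that this infimum tend to zero with $\epsilon$. This is the same condition, because $\partial^\epsilon A$ grows as $\epsilon$ decreases. It is convenient to work with the total weight of the edges leaving $A$, that is, with
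\[
P(A):=\sum_{u\in A,\,v\notin A}p(u,v)=\sum_{a\in\cA}\mu([a])\,\#(\kappa_aA\setminus A),
\qquad \beta:=\inf_A\frac{P(A)}{\#A}\in[0,1].
\]

\begin{proposition}\label{prop:beta}
The graph $\G$ is $\mu$-amenable if and only if $\beta=0$.
\end{proposition}

\begin{proof}
If $\mu([a])>\epsilon$, then each $u\in A$ with $\kappa_au\notin A$ lies in $\partial^\epsilon A$, so that $\#(\kappa_aA\setminus A)\leq\#\partial^\epsilon A$. Hence
\[
\epsilon\,\#\partial^\epsilon A\;\leq\; P(A)\;\leq\;\#\partial^\epsilon A+\#A\sum_{a:\,\mu([a])\leq\epsilon}\mu([a]),
\]
and the last sum tends to zero with $\epsilon$.
\end{proof}

\section{The spectral radius for maps with full branches}

We start with two lemmas, neither of which requires full branches. The first is the doubling property, stated for functions and for words of equal length.

\begin{lemma}\label{lem:doubling}
Suppose that $\beta>0$. Let $\lambda:=1+\beta/2$, and let $S\subset\cA$ be a finite set with $\sum_{a\notin S}\mu([a])\leq\beta/2$. Then, for all $k\in\N$ and all non-negative $\xi\in\ell^2(\V)$,
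\[
\Big\|\max_{w\in S^k}\xi\circ\kappa_w^{-1}\Big\|_2^2\;\geq\;\frac{\lambda^k}{k+1}\,\|\xi\|_2^2 .
\]
\end{lemma}

\begin{proof}
For a finite set $A\subset\V$, write $SA:=\bigcup_{a\in S}\kappa_aA$. We have
\[
\beta\,\#A\leq P(A)\leq\#(SA\setminus A)+\tfrac{\beta}{2}\,\#A,
\]
so $\#(A\cup SA)\geq\lambda\,\#A$. Also $\#(SA)\geq\#A$, since $S\neq\emptyset$ and each $\kappa_a$ is injective. Iterating these two inequalities gives
\[
\lambda^k\,\#A\;\leq\;\#(A\cup SA\cup\dots\cup S^kA)\;\leq\;(k+1)\,\#(S^kA).
\]
If $t>0$ and $A=\{\xi^2>t\}$, then $S^kA=\{\max_{w\in S^k}\xi^2\circ\kappa_w^{-1}>t\}$. Integration over $t$ proves the lemma.
\end{proof}

The second lemma bounds each term of the average \eqref{eq:transfer} by means of the standard deviation.

\begin{lemma}\label{lem:variance}
Suppose that $\theta$ has bounded distortion. For $h\in L^2(m)$ and $k\in\N$, the function $\sigma_k:=(\hT^k(h^2)-(\hT^kh)^2)^{1/2}$ satisfies
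\begin{equation}\label{eq:loss}
\|\sigma_k\|_2^2=\|h\|_2^2-\|\hT^kh\|_2^2 .
\end{equation}
In particular, $\|\hT^kh\|_2\leq\|h\|_2$. Moreover, for $w\in\cW^k$, $x\in\theta^k[w]$ and $v\in\V$,
\begin{equation}\label{eq:deviation}
h(wx,\kappa_w^{-1}v)\;\leq\;\hT^kh(x,v)+c_w^{-1/2}\sigma_k(x,v).
\end{equation}
\end{lemma}

\begin{proof}
The weights $\varphi_w(x)$, $w\in\cW^k$, add up to one. The formula for the variance thus reads
\[
\hT^k(h^2)(x,v)-\big(\hT^kh(x,v)\big)^2=\sum_{w\in\cW^k}\varphi_w(x)\Big(h(wx,\kappa_w^{-1}v)-\hT^kh(x,v)\Big)^2 .
\]
Integrating the left hand side gives \eqref{eq:loss}. Keeping a single term on the right gives \eqref{eq:deviation}.
\end{proof}

\begin{theorem}\label{theo:main}
Let $T$ be a graph extension of a Markov map with full branches, bounded distortion and invariant probability measure $\mu$. Then $\hT$ is bounded on $\cH_\infty$ with $\rho(\hT)\leq1$, and the following are equivalent.
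\begin{enumerate}
\item $\G$ is $\mu$-amenable.
\item $\rho(\hT)=1$.
\item For every $\epsilon>0$, some finite, non-empty $A\subset\V$ satisfies $\int|\hT\1_A-\1_A|\,dm\leq\epsilon\,\#A$.
\item For every $\epsilon>0$, some finite, non-empty $A\subset\V$ satisfies $\nn{\hT\1_A-\1_A}_1\leq\epsilon\,\nn{\1_A}_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Step 1: Comparison with the $L^2$-norm.}
Given $F\in\cH_\infty$, let $f(v):=\|F(\cdot,v)\|_\infty$, so that $\|f\|_2=\nn{F}_\infty$. Put $h_0:=\xi_0:=f$ and, for $n\geq 1$,
\[
h_n:=\hT^nf,\qquad \xi_n:=\sum_{w\in\cW^n}c_w\,f\circ\kappa_w^{-1}.
\]
The function $\xi_n$ does not depend on $x$. As $c_w\leq\varphi_w\leq Dc_w$ on $X$,
\begin{equation}\label{eq:sandwich}
\xi_n\leq h_n\leq D\xi_n .
\end{equation}
Together with $|\hT^nF|\leq h_n$, this yields
\begin{equation}\label{eq:comparison}
\nn{\hT^nF}_\infty\leq D\|\xi_n\|_2\leq D\|h_n\|_2 .
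\end{equation}
Since $\|h_n\|_2\leq\|f\|_2$, it follows that $\|\hT^n\|\leq D$ and $\rho(\hT)\leq1$.

\medskip
\noindent\textsc{Step 2:} (ii) $\Rightarrow$ (i).
Suppose that $\G$ is not $\mu$-amenable, so that $\beta>0$ by Proposition \ref{prop:beta}. Take $S$ and $\lambda$ from Lemma \ref{lem:doubling}, fix $k$ with $\lambda^k\geq4D^2(k+1)$, and set $c:=\min_{w\in S^k}c_w>0$. Let $n\geq0$, and let $\sigma_k$ be the function associated with $h=h_n$ in Lemma \ref{lem:variance}. Because $\xi_n\leq h_n$, inequality \eqref{eq:deviation} gives
\[
\max_{w\in S^k}\xi_n\circ\kappa_w^{-1}\;\leq\;\hT^kh_n+c^{-1/2}\sigma_k .
\]
We take norms and use \eqref{eq:sandwich} and Lemma \ref{lem:doubling} to obtain
\[
2\|h_n\|_2\;\leq\;2D\|\xi_n\|_2\;\leq\;\Big\|\max_{w\in S^k}\xi_n\circ\kappa_w^{-1}\Big\|_2\;\leq\;\|h_n\|_2+c^{-1/2}\|\sigma_k\|_2 .
\]
Thus $\|\sigma_k\|_2^2\geq c\|h_n\|_2^2$, which by \eqref{eq:loss} means that $\|h_{n+k}\|_2^2\leq(1-c)\|h_n\|_2^2$. As $k$ and $c$ depend neither on $n$ nor on $F$, we conclude from \eqref{eq:comparison} that $\|\hT^{jk}\|\leq D(1-c)^{j/2}$ for all $j$. Hence
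\begin{equation}\label{eq:bound}
\rho(\hT)\leq(1-c)^{1/(2k)}<1 .
\end{equation}

\medskip
\noindent\textsc{Step 3:} (i) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (ii).
For a finite set $A\subset\V$, let $g_A:=|\hT\1_A-\1_A|$. The numbers $\1_{\kappa_aA}(v)-\1_A(v)$, $a\in\cA$, are all non-positive if $v\in A$ and all non-negative otherwise. Therefore
\[
g_A(x,v)=\sum_{a\in\cA}\varphi_a(x)\,\1_{\kappa_aA\triangle A}(v)\leq1 .
\]
Using in turn $\#(\kappa_aA\triangle A)=2\,\#(\kappa_aA\setminus A)$, then $g_A\leq1$, and then $\varphi_a\leq D\mu([a])$, we get
\begin{equation}\label{eq:easy}
\int g_A\,dm=2P(A),\qquad \nn{g_A}_1^2\leq\int g_A\,dm,\qquad \nn{g_A}_\infty\leq D\,\nn{g_A}_1 .
\end{equation}
Note that $\nn{\1_A}_1^2=\nn{\1_A}_\infty^2=\#A$. By Proposition \ref{prop:beta} and the first relation, (i) implies (iii). By the second, (iii) implies (iv). By the third, (iv) implies that $\mathrm{id}-\hT$ has no bounded inverse on $\cH_\infty$, so that $\rho(\hT)\geq1$. With Step 1, this gives (ii).
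\end{proof}

\begin{remark}
The constants in \eqref{eq:bound} can be chosen in terms of $(X,\theta,\mu)$ and a positive lower bound for $\beta$. So the bound is uniform over all extensions of a given map whose isoperimetric constants stay away from zero. For finite alphabets, uniform gaps of this kind were obtained in \cite{CDS,Dougall19}.
\end{remark}

\section{Maps with big images and preimages}

A Markov map has \emph{big images and preimages} if there is a finite set $\cJ\subset\cA$ such that every letter $a$ is part of an admissible word $a^-aa^+$ with $a^-,a^+\in\cJ$. As in \cite{JRS}, the extension has \emph{finite loops} (with respect to $\cJ$) if there is a finite set $\cL$ of admissible words with the following property: for all $b,b'\in\cJ$ and $v\in\V$, some $y\in\cL$ begins with $b$, ends with $b'$ and satisfies $\kappa_yv=v$.

To adapt the proof, we work on a single cylinder $[b]$ and allow words of different lengths. This costs a factor which is linear in $k$, and the exponential growth in Lemma \ref{lem:doubling} absorbs it.

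\begin{theorem}\label{theo:bip}
Let $T$ be a graph extension with finite loops of a Markov map with big images and preimages, bounded distortion and invariant probability measure $\mu$. Then the conclusions of Theorem \ref{theo:main} hold. Moreover, $\G$ is $\mu$-amenable if, for some $v\in\V$,
\[
\limsup_{n\to\infty}\mu\big(\{x:\kappa_{x_1\ldots x_n}v=v\}\big)^{1/n}=1 .
\]
\end{theorem}

\begin{proof}
Set $q:=\min_{b\in\cJ}\mu([b])$ and $D':=D\,\#\cJ$.

\medskip
\noindent\textsc{Step 1: Comparison with the $L^2$-norm.}
Define $F$, $f$ and $h_n$ as before. For $b\in\cJ$, let $\xi_{0,b}:=f$, and let $\xi_{n,b}$ be the sum of $c_w\,f\circ\kappa_w^{-1}$ over those $w\in\cW^n$ for which $wb$ is admissible. Then $\xi_{n,b}\leq h_n$ on $[b]\times\V$, and $h_n\leq D\sum_{b\in\cJ}\xi_{n,b}$ on $X\times\V$. For given $n$, choose $b$ such that $\xi:=\xi_{n,b}$ has maximal norm. Then
\begin{equation}\label{eq:comparison-bip}
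\|h_n\|_2\leq\nn{h_n}_\infty\leq D'\|\xi\|_2\leq D'q^{-1/2}\|h_n\|_2 .
\end{equation}
As $|\hT^nF|\leq h_n$, we have $\|\hT^n\|\leq D'q^{-1/2}$ and $\rho(\hT)\leq1$.

\medskip
\noindent\textsc{Step 2:} (ii) $\Rightarrow$ (i).
Suppose that $\beta>0$, and take $S$ and $\lambda$ from Lemma \ref{lem:doubling}. Let $U$ be the finite set of all words $yaz$ with $y,z\in\cL$ and $a\in S$, and let $L$ be their maximal length. Fix $k$ such that
\[
\Big(\frac{q\lambda^k}{k+1}\Big)^{1/2}\geq2D'N,\qquad\text{where } N:=Lk .
\]
Let $c>0$ be the minimum of $c_w$ over all admissible concatenations $w$ of $k$ words from $U$. These constants depend neither on $F$ nor on $n$.

Now fix $n$, with $b$ and $\xi$ as in Step 1. Given $a\in S$ and $u\in\V$, choose $y\in\cL$ which runs from $b$ to $a^-$ and fixes $u$, and $z\in\cL$ which runs from $a^+$ to $b^-$ and fixes $\kappa_au$. Then $yazb$ is admissible and begins with $b$, and $\kappa_{yaz}u=\kappa_au$. Given $w\in S^k$ and $v\in\V$, apply this to the letters of $w$ in turn, starting from the vertex $\kappa_w^{-1}v$. The result is a concatenation $w'$ of $k$ words from $U$ such that $w'b$ is admissible and begins with $b$, and $\kappa_{w'}^{-1}v=\kappa_w^{-1}v$.

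For $x\in[b]$ we have $w'x\in[b]$, and hence $\xi(\kappa_w^{-1}v)\leq h_n(w'x,\kappa_{w'}^{-1}v)$. The length of $w'$ is at most $N$, so \eqref{eq:deviation} with $h=h_n$ shows that
\[
\max_{w\in S^k}\xi\circ\kappa_w^{-1}\;\leq\;\sum_{j=1}^{N}\big(\hT^jh_n+c^{-1/2}\sigma_j\big)\qquad\text{on }[b]\times\V .
\]
By \eqref{eq:loss}, $\|\sigma_j\|_2\leq\|\sigma_N\|_2$ for $j\leq N$. Taking $L^2$-norms over $[b]\times\V$ and using \eqref{eq:comparison-bip} and Lemma \ref{lem:doubling}, we obtain
\[
2N\|h_n\|_2\leq2D'N\|\xi\|_2\leq q^{1/2}\Big\|\max_{w\in S^k}\xi\circ\kappa_w^{-1}\Big\|_2\leq N\big(\|h_n\|_2+c^{-1/2}\|\sigma_N\|_2\big).
\]
Thus $\|h_{n+N}\|_2^2\leq(1-c)\|h_n\|_2^2$ for all $n$, and \eqref{eq:comparison-bip} gives $\rho(\hT)\leq(1-c)^{1/(2N)}<1$.

\medskip
\noindent\textsc{Step 3: The remaining assertions.}
Since $\theta[a]\supset[a^+]$, \eqref{eq:cw} gives $\varphi_a\leq(D/q)\mu([a])$. So Step 3 of the proof of Theorem \ref{theo:main} applies, with $D/q$ in place of $D$ in \eqref{eq:easy}. Finally,
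\[
\mu\big(\{x:\kappa_{x_1\ldots x_n}v=v\}\big)=\int\hT^n\1_{\{v\}}(x,v)\,d\mu(x)\leq\|\hT^n\| ,
\]
so the hypothesis of the last assertion implies (ii).
\end{proof}

\begin{remark}
A topologically transitive extension by a group has finite loops, because for $b,b'\in\cJ$ there is a word from $b$ to $b'$ which acts as the identity. Hence Theorem \ref{theo:bip} also gives \cite[Theorem 5.4]{Stadlbauer} and \cite[Theorem 1.1]{Jaerisch15}, after the usual normalisation of the potential.
\end{remark}

\end{document}
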